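\documentclass[a4paper,reqno]{amsart}
\usepackage{amscd,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Tr}{Tr}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}\def\K{\mathbb{K}}
\def\LL{\mathfrak{L}}\def\FF{\mathcal{F}}\def\CC{\mathscr{C}}\def\UU{\mathcal{U}}
\def\pa{\mathsf{p}}\def\ch{\mathsf{c}}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Smale spaces, commutative Cuntz-Pimsner models and $K$-theory}
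\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley, Goffeng, Mesland and Whittaker described the stable Ruelle algebra of a Wieler solenoid defined by an open map, together with its circle action, as a Cuntz-Pimsner algebra over a commutative $C^*$-algebra. We determine exactly which irreducible Smale spaces admit such a description, with no assumption on their stable sets. There is a single obstruction: the trace on $K_0$ of the stable algebra must extend equivariantly to $K$-theory mod $m$, where $m$ is the order of the torsion subgroup of $K_1$. When the $K$-theory is torsion-free, the model can be taken to be the Deaconu-Renault algebra of a surjective local homeomorphism. We conclude with a one-dimensional Wieler solenoid for which precisely the even powers of the dynamics have a model.
\end{abstract}
\maketitle

\section*{Introduction}

The stable Ruelle algebra of a Smale space $(X,\varphi)$ is the crossed product $S\rtimes_\alpha\Z$ of the stable algebra $S=C^*(G^s(P))$ by the automorphism induced by $\varphi$. It carries a circle action, from which one recovers $S$ and the entropy. Deeley, Goffeng, Mesland and Whittaker \cite{DGMW} considered the case where $X$ is the solenoid of an \emph{open} surjection $g:V\to V$ satisfying Wieler's axioms \cite{Wie}. They obtained a $\T$-equivariant isomorphism $S\rtimes_\alpha\Z\cong O_{E_g}\otimes\K$, where $E_g$ is the correspondence over $C(V)$ defined by $g$. From it they derived a six term exact sequence involving only $K_*(C(V))$. They also raised the problem of finding good Cuntz-Pimsner models for other Wieler solenoids and for general Smale spaces.

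The answers in the literature give up either the commutative coefficient algebra or the circle action. For Wieler solenoids, Deeley and Yashinski \cite{DY} and Deeley, Ery\"uzl\"u, Goffeng and Yashinski \cite{DEGY} obtain models over Fell algebras whose spectrum is usually not Hausdorff. Putnam \cite[Theorem 6.5]{Put} shows that his binary factors of shifts of finite type realize the Ruelle algebra of every mixing Smale space, but the isomorphism ignores the circle action. See \cite{DPS} for further non-equivariant models.

In this paper we decide when both can be kept. Call a correspondence over $C(V)$ \emph{regular} if it is full and finitely generated projective as a right module and its left action is unital and injective. The correspondence $E_g$ of a surjective local homeomorphism is regular. If $X$ is infinite and mixing, then $S$ has a unique trace $\tau$ up to scaling, and $\tau\circ\alpha=\lambda\tau$, where $\log\lambda>0$ is the entropy. Put $\Gamma=\tau(K_0(S))\subseteq\R$. We say that \emph{the trace lifts mod $m$} if there is a homomorphism
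\[
\tau_m:K_0(S;\Z/m)\to\Gamma/m\Gamma\quad\text{with}\quad \tau_m\circ\alpha_*=\lambda\tau_m\quad\text{and}\quad\tau_m(\bar x)=\tau(x)+m\Gamma,
\]
where $\bar x$ is the reduction of $x\in K_0(S)$. Our main result is the following.

\begin{thm*}\label{main}
Let $(X,\varphi)$ be an infinite mixing Smale space. The torsion subgroup of $K_1(S)$ is finite; let $m$ be its order. The following are equivalent.
\begin{enumerate}
\item $S\rtimes_\alpha\Z$ is $\T$-equivariantly Morita equivalent to $O_E$, for a regular correspondence $E$ over some unital commutative $C^*$-algebra.
\item There are a compact metric space $V$ of dimension at most four, a regular correspondence $E$ over $C(V)$, and a $\T$-equivariant isomorphism $S\rtimes_\alpha\Z\cong O_E\otimes\K$.
\item The trace lifts mod $m$.
\end{enumerate}
The same holds for an infinite irreducible Smale space of period $d$, with \textup{(3)} imposed on the restriction of $\varphi^d$ to a mixing component.
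\end{thm*}

We refer to $(V,E)$ in (2) as a \emph{commutative model}. Condition (3) is a statement about finite groups, and it often holds for trivial reasons.

\begin{thm*}\label{conseq}
Let $(X,\varphi)$ be an infinite irreducible Smale space.
\begin{enumerate}
\item If $K_1(S)$ is torsion-free, then $\varphi$ has a commutative model. In general some power of $\varphi$ has one.
\item If $K_0(S)$ and $K_1(S)$ are torsion-free, then one can take $E=E_g$ for a surjective local homeomorphism $g$ of a compact metric space.
\item Every commutative model gives an exact sequence
\[\begin{CD}
K_0(C(V))@>1-[E]>>K_0(C(V))@>>>K_0(S\rtimes_\alpha\Z)\\
@AAA @. @VVV\\
K_1(S\rtimes_\alpha\Z)@<<<K_1(C(V))@<1-[E]<<K_1(C(V)).
\end{CD}\]
In case \textup{(2)} the boundary maps are given by the unbounded Kasparov module of \cite[Section 4]{DGMW}.
\end{enumerate}
\end{thm*}

Part (2) covers, for example, all hyperbolic toral automorphisms. On the other hand, openness cannot simply be deleted from the theorem of \cite{DGMW}, even if one allows a different space and a different correspondence.

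\begin{thm*}\label{exthm}
Let $(X,\varphi)$ be the Wieler solenoid of the map $b\mapsto bcb^{-1}$, $c\mapsto cbc^{-1}$ on a wedge of two circles. For $n\ge1$, the power $\varphi^n$ has a commutative model if and only if $n$ is even.
\end{thm*}

Our isomorphisms come from classification theory. Unlike those of \cite{DGMW}, they are not claimed to arise from groupoid equivalences, and the map $g$ in Theorem \ref{conseq} is not claimed to be expansive.

Section \ref{sec1} collects the results we quote. In Section \ref{sec2} we use the duality classes of Kaminker, Putnam and Whittaker \cite{KPW} to control the action of $\alpha$ on $K_*(S)$. Section \ref{sec3} adapts the methods of Evans and Kishimoto \cite{EK} and Matui \cite{Mat} to give a criterion for cocycle conjugacy with $\alpha$. The main construction is in Section \ref{sec4}, where we realize every integer matrix with a dominant eigenvalue by a graph on a Cantor set. Finite graphs cannot do this, because of the trace conditions on nonnegative matrices \cite{BH}. In Section \ref{sec5} we attach finite complexes to such a graph and prove Theorems \ref{main} and \ref{conseq}. Section \ref{sec6} contains the examples.

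\section{Smale spaces and their $C^*$-algebras}\label{sec1}

\subsection{The stable and unstable algebras}
We follow the conventions of \cite[Section 1]{DGMW}. In particular, $[x,y]$ lies in the local stable set of $x$ and in the local unstable set of $y$. Unless stated otherwise, $X$ is infinite and mixing. Fix disjoint nonempty finite invariant sets $P$ and $P'$, and put $S=C^*(G^s(P))$ and $U=C^*(G^u(P'))$. Both algebras act faithfully on $\mathcal H=\ell^2(X^h)$, where $X^h=X^u(P)\cap X^s(P')$ is dense in $X$. The unitary $u\delta_x=\delta_{\varphi(x)}$ implements an automorphism of each, denoted by $\alpha$. By \cite[Section 6]{KPW},
\begin{equation}\label{asym}
ab\in\K\quad\text{and}\quad\lim_{n\to\infty}\|[\alpha^n(a),b]\|=0\qquad(a\in S,\ b\in U).
\end{equation}
The traces $\tau$ on $S$ and $\tau_U$ on $U$ are given by measures whose product is, locally, the Bowen measure. We write $t=\alpha_*$ for the action on $K_*(S)$. Kasparov products are written as compositions, and we use the universal coefficient theorem (UCT) \cite{Bla} freely.

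\subsection{Results from classification theory}
Let $\CC$ be the class of separable, simple, stable $C^*$-algebras $D$ with finite nuclear dimension, the UCT, a nonzero projection, and a unique trace $\tau$ up to scaling, such that $\tau(K_0(D))$ is dense in $\R$. The algebras $S$, $U$ and $S\otimes U$ belong to $\CC$; see \cite{DGY} and the references there. By \cite{Win,Ror} and the classification theorem \cite{TWW,EG}, every unital corner $A$ of $D\in\CC$ is a simple AH algebra with real rank zero and slow dimension growth. So $D$ has cancellation, $K_0(D)$ is ordered by $\tau$, and $D$ is an inductive limit of algebras with finitely generated $K$-theory.

Let $\FF(D)$ be Kirchberg's central sequence algebra \cite{Kir}, taken along a free ultrafilter $\omega$. It is canonically isomorphic to $A_\omega\cap A'$, and bounded central sequences of multipliers of $D$ define elements of it. Automorphisms of $D$ act on $\FF(D)$, inner ones trivially, and preserve the limit trace $\tau_\omega$.

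Suppose that $\gamma\in\Aut(D)$ has trivial $KK$-class. Then $K_1$ of its mapping torus is a split extension of $K_1(D)$ by $K_0(D)$. Composing a splitting with $[v]\mapsto\frac1{2\pi i}\int\tau(\dot vv^*)$ defines the rotation class
\[
\rot(\gamma)\in\Hom(K_1(D),\R)/\tau\circ\Hom(K_1(D),K_0(D)).
\]
It is additive in $\gamma$ and vanishes on inner automorphisms. The same definition applies to $A$.

\begin{thm}\label{quoted}
Let $A$ and $A_1$ be unital corners of algebras in $\CC$.
\begin{enumerate}
\item \textup{\cite[Section 3]{LN}} Every $KK$-equivalence $A_1\to A$ preserving the order and the unit is induced by an isomorphism.
\item \textup{\cite{Lin09}, \cite[Section 4]{LN}} On the automorphisms of $A$ with trivial $KK$-class, $\rot$ is surjective, and its kernel consists of the asymptotically inner automorphisms.
\item \textup{\cite[Proposition 3.8, Lemma 4.3]{Mat}} If $e,f\in A_\omega\cap A'$ are projections with $\tau_\omega(e)<\tau_\omega(f)$, then $e\precsim f$. If $\gamma$ is approximately inner, then $\gamma(e)\sim e$.
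\item \textup{\cite[Lemma 3.10]{Mat}} For finite $\Sigma\subset A$ and $\ep>0$, there are a finite $\Sigma'\subset A$ and $\delta>0$ with the following property. Any path of unitaries that $\delta$-commutes with $\Sigma'$ has the same endpoints as an $11\pi$-Lipschitz path of unitaries on $[0,1]$ that $\ep$-commutes with $\Sigma$.
\end{enumerate}
\end{thm}

\subsection{Cuntz-Pimsner algebras}
Let $E$ be a regular correspondence over $C(V)$. Its fibre $E_x$ at $x\in V$ is a finite-dimensional representation of $C(V)$, hence a sum of point evaluations. We call these points the \emph{children} of $x$, and put $\LL\phi(x)=\Tr(\phi|E_x)$.

The fixed point algebra of the gauge action is $O_E^\T=\varinjlim\K(E^{\otimes k})$. The degree one spectral subspace is an imprimitivity bimodule, and defines an automorphism $\beta$ of $D_E=O_E^\T\otimes\K$ such that $D_E\rtimes_\beta\Z\cong O_E\otimes\K$ equivariantly \cite{Pim}. As in \cite{DGMW}, we orient dual actions so that the following holds. If $\iota_k\in KK(C(V),D_E)$ comes from the Morita equivalence between $C(V)$ and $\K(E^{\otimes k})$, then
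\begin{equation}\label{iota}
\iota_k=\iota_{k+1}[E]\quad\text{and}\quad\beta\iota_k=\iota_k[E].
\end{equation}
A cocycle conjugacy between $(D_E,\beta)$ and $(S,\alpha)$ therefore makes $(V,E)$ a commutative model.

\section{The $K$-theory of the stable algebra}\label{sec2}

Choose $o_1,\dots,o_K\in X^h$ and real functions $f_k\in C(X)$ with $\sum f_k^2=1$, where $f_k$ is supported in a small ball about $o_k$. Following \cite{KPW}, define
\[
W:\mathcal H\to\C^K\otimes\mathcal H\otimes\mathcal H,\qquad W\delta_x=\sum_kf_k(x)\,e_k\otimes\delta_{[o_k,x]}\otimes\delta_{[x,o_k]}.
\]
A point $x$ near $o_k$ is recovered as $[[x,o_k],[o_k,x]]$, so $W$ is an isometry.

\begin{lemma}\label{Wlemma}
\begin{enumerate}
\item $W$ defines an adjointable isometry $S\to\C^K\otimes\mathcal H\otimes S$ of Hilbert $S$-modules.
\item If $W'$ comes from a second choice and $f\in C(X)$, then $W'fW^*$ is a matrix over $U\otimes S$. In particular $p=WW^*\in M_K(U\otimes S)$.
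\item $\|W\alpha^n(a)-(1\otimes\alpha^n(a)\otimes1)W\|\to0$ as $n\to\infty$, for all $a\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The entry $W_{k,z}$ of $W$ at $e_k\otimes\delta_z$ sends $\delta_x$ to $f_k(x)\delta_{[x,o_k]}$ if $[o_k,x]=z$, and to $0$ otherwise. It is a compactly supported function on the graph of a stable holonomy. The sum $\sum W_{k,z}^*W_{k,z}=1$ is locally finite on $X^u(P)$.

(2) The $(l,k)$ entry sends $\delta_z\otimes\delta_y$ to $(f_l'ff_k)([y,z])\,\delta_{[o_l',z]}\otimes\delta_{[y,o_l']}$, for $z$ and $y$ in the local stable and unstable sets of $o_k$. It belongs to $C_c(G^u(P')\times G^s(P))$.

(3) We may assume $a\delta_x=c(x)\delta_{h(x)}$, where $h(x)=\varphi^{-N}[\varphi^N(x),x_0]$ is a holonomy on a small open subset of $X^u(P)$ and $c$ has compact support in it. Then $\alpha^n(a)\delta_x=c(\varphi^{-n}x)\delta_{h_n(x)}$ with $h_n=\varphi^nh\varphi^{-n}$. The point $h_n(x)$ is in the local stable set of $x$, at a distance tending uniformly to zero.

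Let $x$ be near $o_k$ and put $z=[o_k,x]$. The distance from $\varphi^{-n}z$ to $\varphi^{-n}x$ in $X^u(P)$ also tends uniformly to zero. So for large $n$, if $c$ is nonzero at one of these points then $h$ is defined at both. The bracket axioms then give $h_n(z)=[o_k,h_n(x)]$ and $[h_n(x),o_k]=[x,o_k]$. Hence the $k$th component of the difference in (3) sends $\delta_x$ to
\[
\big(c(\varphi^{-n}x)f_k(h_n(x))-c(\varphi^{-n}z)f_k(x)\big)\,\delta_{[o_k,h_n(x)]}\otimes\delta_{[x,o_k]}.
\]
The coefficients tend uniformly to zero, and distinct $x$ give distinct basis vectors.
\end{proof}

Proietti and Yamashita \cite{PY} proved that $K_*(S)$ has finite rank. We need a more precise statement. Put $\tau(x)=0$ for $x\in K_1(S)$.

\begin{prop}\label{finite}
\begin{enumerate}
\item There are finitely generated subgroups $L_i\subseteq K_i(S)$ with $tL_i\subseteq L_i$ and $K_i(S)=\bigcup_nt^{-n}L_i$. The torsion subgroup of $K_i(S)$ is finite and contained in $L_i$.
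\item There is $v\in K_0(S)\otimes\R$ with $\tau(v)=1$ such that $\lambda^{-n}t^nx\to\tau(x)v$ in $K_*(S)\otimes\R$ for every $x$.
\end{enumerate}
\end{prop}

\begin{proof}
For a $C^*$-algebra $B$, \eqref{asym} and nuclearity give a $*$-homomorphism
\[
\Phi_B:S\otimes U\otimes B\to\ell^\infty(\K\otimes B)/c_0(\K\otimes B),\qquad a\otimes b\otimes b'\mapsto(\alpha^n(a)b\otimes b')_n.
\]
Applying it to an external product pairs $x\in K_*(S)$ and $y\in K_*(U\otimes B)$ to a sequence $\langle x,y\rangle_n\in K_*(B)$. This sequence is defined up to finitely many terms and is natural in $B$. By Lemma \ref{Wlemma}, $\Phi_S(a\otimes p)=(W\alpha^n(a)W^*)_n$. Hence
\begin{equation}\label{dual}
\langle x,[p]\rangle_n=t^nx\quad\text{for all large }n.
\end{equation}

(1) The class $[p]$ comes from $K_0(U\otimes B)$ for some $B\to S$ with $K_*(B)$ finitely generated. By \eqref{dual}, $t^nx$ lies in the image of $K_*(B)$ for all large $n$. Let $L_i$ consist of the $x\in K_i(S)$ for which this holds for all $n\ge0$. The map $t$ is injective on the finite group $\tors L_i$, hence bijective on it, and so $\tors K_i(S)=\tors L_i$.

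(2) Fix nonzero projections $e\in S$ and $f\in U$, scale the traces so that both have trace one, and put $s_n=\langle[e],[f]\rangle_n$. The map $(\Phi_\C)_*$ takes positive classes to eventually nonnegative sequences, and $K_0(S\otimes U)$ is ordered by $\tau\otimes\tau_U$. Comparing multiples of $z\in K_0(S\otimes U)$ with multiples of $[e\otimes f]$ gives
\[
(\Phi_\C)_*(z)_n=\big((\tau\otimes\tau_U)(z)+o(1)\big)s_n.
\]
The product trace vanishes on a product of two odd classes, since such a product comes from a Bott class on the two-torus.

By the K\"unneth theorem, $N[p]=\sum y_j\times x_j$ for some $N\ge1$, with $y_j$ and $x_j$ of equal parity. So \eqref{dual} gives $Nt^nx=\sum\pm\langle x,y_j\rangle_nx_j$ for large $n$, with plus signs for the even classes. Therefore $t^nx=s_n(\tau(x)v_0+o(1))$, where $v_0=N^{-1}\sum\tau_U(y_j)x_j$ is summed over the even classes. Note that $\tau(v_0)=(\tau_U\otimes\tau)(p)>0$. Taking $x=[e]$ and applying $\tau$ gives $\lambda^n=s_n(\tau(v_0)+o(1))$. Put $v=v_0/\tau(v_0)$.
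\end{proof}

\begin{definition}
An automorphism $\gamma$ of $D\in\CC$ \emph{has towers} if, for every $N$, there are projections $e\in\FF(D)$ with $e,\gamma(e),\dots,\gamma^{N-1}(e)$ orthogonal and $\tau_\omega(e)$ arbitrarily close to $1/N$.
\end{definition}

\begin{prop}\label{towers}
The automorphism $\alpha$ has towers, and the traces of the projections $e\in\FF(S)$ with $\alpha(e)\sim e$ are dense in $[0,1]$.
\end{prop}

\begin{proof}
Put $H=W^*M_K(U\otimes S)W$, a unital algebra of multipliers of $S$ isomorphic to a corner of $U\otimes S$. (It is the homoclinic algebra; compare \cite{KP}.) By Lemma \ref{Wlemma}(2) it contains $C(X)$, on which its trace is the Bowen measure.

The isometry $W'=(1\otimes u\otimes u)Wu^*$ comes from the choice $(\varphi(o_k),f_k\circ\varphi^{-1})$. So $W'W^*\in M_K(U\otimes S)$ is a partial isometry from $p$ to $(\alpha\otimes\alpha)(p)$. It follows that $H$ is invariant under $\alpha=\Ad u$, and that $\alpha$ acts on $K_0(H)=K_0(U\otimes S)$ as $(\alpha\otimes\alpha)_*$. The classes $(\id\otimes\alpha^{-k})_*[p]$ are invariant and have normalized trace $\lambda^{-k}$. Their multiples give projections $e\sim\alpha(e)$ in $H$ with a dense set of traces.

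The Bowen measure has no atoms. By the Rokhlin lemma and regularity, there is an open set $O\subset X$ with $N$ consecutive translates disjoint and with measure close to $1/N$. The hereditary subalgebra of $H$ generated by $C_0(O)$ has real rank zero, so it contains a projection with trace close to $1/N$.

Finally, \eqref{asym} and Lemma \ref{Wlemma}(3) give $\|[h,\alpha^n(a)]\|\to0$ for $h\in H$ and $a\in S$. Thus $h\mapsto(\alpha^{-n}(h))_n$ is a unital equivariant $*$-homomorphism $H\to\FF(S)$. It preserves the trace by uniqueness.
\end{proof}

\section{A criterion for cocycle conjugacy}\label{sec3}

The arguments in this section are due to Kishimoto \cite{Kis} and Evans and Kishimoto \cite{EK} for AF algebras, and to Matui \cite{Mat} for unital AH algebras. We give the details because our algebras are not unital and our automorphisms scale the trace. Let $\UU$ be the group of unitaries in $1+S$.

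\begin{thm}\label{crit}
Let $D\in\CC$ and let $\beta\in\Aut(D)$ have towers. Suppose that $\kappa\in KK(D,S)$ induces an order isomorphism on $K$-theory, and that $\kappa\beta-\alpha\kappa$ lies in the image of $\Ext(K_*(D)/\tors,K_{*+1}(S))$. Then $(D,\beta)$ and $(S,\alpha)$ are cocycle conjugate.
\end{thm}

\begin{lemma}\label{rokhlin}
Suppose that $\gamma\in\Aut(S)$ has the two properties in Proposition \ref{towers}. Let $\ep>0$ and let $n$ be large. Then there are a unitary $y\in\FF(S)$ with $\|y-1\|<\ep$ and a partition of unity into projections which $\Ad y\circ\gamma$ permutes in one cycle of length $n$ and one of length $n+1$.
\end{lemma}

\begin{proof}
Take $\ell$ large, and let $k$ be a much larger multiple of $n\ell$. By Theorem \ref{quoted}(3) there is a projection $e\sim\gamma(e)$ such that $e,\dots,\gamma^{k+\ell}(e)$ are orthogonal and $k\tau_\omega(e)>1-1/(2n\ell)$. The translates of a partial isometry from $e$ to $\gamma(e)$ generate matrix units $(e_{ij})_{i,j=0}^{k+\ell}$, with $\gamma(e_{ij})=e_{i+1,j+1}$ for $i,j<k+\ell$.

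In this matrix algebra let $c_j$, $0\le j<k$, be the rank one projection onto
\[
\cos\tfrac{\pi j}{2\ell}\,\delta_{j+k}+\sin\tfrac{\pi j}{2\ell}\,\delta_j\quad(j\le\ell),\qquad\delta_j\quad(j\ge\ell).
\]
Let $y_1$ rotate each of the planes spanned by $\delta_{j+k}$ and $\delta_j$, $1\le j\le\ell$, through the angle $\pi/2\ell$. Then $\gamma_1=\Ad y_1\circ\gamma$ permutes the $c_j$ cyclically and fixes $r=1-\sum c_j$. Put $E_i=\sum_{j\equiv i\,(n)}c_j$ and $c=\sum_{j\equiv0\,(n\ell)}c_j$.

Since $\tau_\omega(r)<\tau_\omega(c)$, there is $s'$ with $s'^*s'=r$ and $s's'^*\le c$. Then $s=\ell^{-1/2}\sum_{j<\ell}\gamma_1^{nj}(s')$ satisfies
\[
s^*s=r,\qquad ss^*\le E_0,\qquad\|\gamma_1^n(s)-s\|\le2\ell^{-1/2}.
\]
Choose a unitary $y_2$ near $1$, equal to $1$ on $1-E_0$, with $y_2\gamma_1^n(s)=s$. The automorphism $\gamma_2=\Ad y_2\circ\gamma_1$ permutes $s_i=\gamma_1^i(s)$, $0\le i<n$, cyclically. It therefore also permutes the projections $E_i-s_is_i^*$ cyclically.

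The $s_i$ generate a copy of $M_{n+1}$, on which $\gamma_2$ is implemented by a unitary with eigenvalues $e^{2\pi ij/n}$, $0\le j\le n$. Multiplying it by a unitary $y_3$ within $2\pi/n$ of $1$ changes these to $e^{2\pi ij/(n+1)}$. The result permutes $n+1$ minimal projections cyclically. Take $y=y_3y_2y_1$.
\end{proof}

\begin{lemma}\label{stab}
Let $\gamma$ satisfy the conclusion of Lemma \ref{rokhlin}. For finite $\Sigma\subset S$ and $\ep>0$, there are a finite $\Sigma'\subset S$ and $\delta>0$ with the following property. If $z\in\UU$ is joined to $1$ by a path in $\UU$ that $\delta$-commutes with $\Sigma'$, then $\|z-w\gamma(w)^*\|<\ep$ for some $w\in\UU$ that $\ep$-commutes with $\Sigma$.
\end{lemma}

\begin{proof}
Theorem \ref{quoted}(4) holds for paths in $\UU$ starting at $1$, with some universal constant $C$ in place of $11\pi$. Indeed, we may assume that $\Sigma\subset qSq$ for a projection $q$ and, after a small perturbation, that the path commutes with $q$. Apply Theorem \ref{quoted}(4) in $qSq$. In the complementary corner, use that real rank zero bounds the exponential length \cite{Lin93}.

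Arguing by contradiction, it suffices to treat a unitary $z\in1+(S_\omega\cap S')$ given by the endpoints of a central sequence of such paths. Put $z_j=z\gamma(z)\cdots\gamma^{j-1}(z)$. For each $n$ there is a $C$-Lipschitz path $x(\cdot)$ of unitaries in $1+(S_\omega\cap S')$ from $1$ to $z_n$. The unitaries $w_j=z_j\gamma^j(x(1-j/n))$ satisfy
\[
w_0=w_n\quad\text{and}\quad\|z\gamma(w_j)-w_{j+1}\|\le C/n.
\]
Define $w_j'$ in the same way for $n+1$. Take $y$ and the two cycles $(e_j)$, $(e_j')$ from Lemma \ref{rokhlin}.

Let $B\subset S_\omega$ be a separable invariant subalgebra containing $S$, $z-1$ and all $w_j-1$, $w_j'-1$. Let $B_1\subset\FF(S)$ be a separable unital invariant subalgebra containing $y$, $e_j$ and $e_j'$. Reindexing gives an equivariant $*$-homomorphism $B\otimes_{\max}B_1\to S_\omega$ with $b\otimes1\mapsto b$. The image $w$ of $\sum w_j\otimes e_j+\sum w_j'\otimes e_j'$ is a unitary in $1+(S_\omega\cap S')$, and $\|z\gamma(w)-w\|\le C/n+2\|y-1\|$. This is as small as we wish, and $w$ lifts to a sequence in $\UU$.
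\end{proof}

\begin{lemma}\label{EKlemma}
Let $\alpha_1,\alpha_2\in\Aut(S)$ satisfy the conclusion of Lemma \ref{rokhlin}. Suppose that $\Ad u_s\circ\alpha_1\to\alpha_2$ pointwise, for a continuous path $(u_s)_{s\ge0}$ in $\UU$ with $u_0=1$. Then $\alpha_1$ and $\alpha_2$ are cocycle conjugate.
\end{lemma}

\begin{proof}
Say that two automorphisms are \emph{$(\Sigma',\delta)$-close} if they are related by such a path which $\delta$-commutes with $\Sigma'$. Taking adjoints shows that this relation is symmetric. The path $u_{T+s}u_T^*$ shows that $\Ad u_T\circ\alpha_1$ and $\alpha_2$ are as close as we like when $T$ is large. Lemma \ref{stab} applies to all perturbations of $\alpha_1$ and $\alpha_2$ by $\UU$.

Let $(a_i)$ be dense in $S$, and put $\sigma_{-1}=\sigma_0=\id$ and $z_{-1}=z_0=1$. We construct $\alpha_{k+2}$, $\sigma_k$ and $z_k$ for $k\ge1$ by induction. Let $(\Sigma_k',\delta_k)$ be given by Lemma \ref{stab} for $\alpha_k$, the tolerance $2^{-k}$ and the set
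\[
\Sigma_k=\{a_i,\sigma_{k-2}(a_i):i\le k\}\cup\{z_{k-2}-1\}.
\]
After perturbing $\alpha_2$ we may assume that $\alpha_1$ and $\alpha_2$ are $(\Sigma_1',\delta_1)$-close.

Suppose that $\alpha_k$ and $\alpha_{k+1}$ are $(\Sigma_k',\delta_k)$-close by a path $u_s$. The pair $(\Sigma_{k+1}',\delta_{k+1})$ is already determined. Choose $T$ so large that $\alpha_{k+2}=\Ad u_T\circ\alpha_k$ is $(\Sigma_{k+1}',\delta_{k+1})$-close to $\alpha_{k+1}$, and within $2^{-k}$ of it on $a_1,\dots,a_k$. By Lemma \ref{stab}, $u_T=y_kw_k\alpha_k(w_k)^*$, where $\|y_k-1\|<2^{-k}$ and $w_k$ commutes with $\Sigma_k$ up to $2^{-k}$. Put $\sigma_k=\Ad w_k\circ\sigma_{k-2}$ and $z_k=y_kw_kz_{k-2}w_k^*$. Then
\[
\alpha_{k+2}=\Ad z_k\circ\sigma_k\alpha_j\sigma_k^{-1},\qquad j\in\{1,2\},\quad j\equiv k\pmod2.
\]
Along each parity class, $\sigma_k$ and $\sigma_k^{-1}$ converge pointwise and $z_k$ converges in norm. The two resulting limits of $\alpha_{k+2}$ coincide, which proves the lemma.
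\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We first correct $\kappa$, which is invertible by the UCT. Let $J\subset KK(S,S)$ be the image of $\Ext(K_*(S)/\tors,K_{*+1}(S))$. It is an ideal of square zero, and $\kappa\beta\kappa^{-1}=(1+z)\alpha$ for some $z\in J$.

By Proposition \ref{finite}, $K_i(S)/\tors$ has a resolution $0\to R^r\to R^r$ over $R=\Z[t^{\pm1}]$. So $J$ is an equivariant quotient of a sum of groups $\Hom_\Z(R^r,K_{i+1}(S))$. On these, $\phi\mapsto\phi-t\phi t^{-1}$ is surjective, as one sees by solving recursively on the basis $t^je_l$. Hence $z=y-\alpha y\alpha^{-1}$ for some $y\in J$, that is, $(1+z)\alpha=(1+y)\alpha(1+y)^{-1}$. Replacing $\kappa$ by $(1+y)^{-1}\kappa$, we get $\kappa\beta=\alpha\kappa$. By Theorem \ref{quoted}(1) we may now assume that $D=S=A\otimes\K$ and that $\beta\alpha^{-1}$ has trivial $KK$-class.

Every automorphism of $S$ with trivial $KK$-class has the form $\Ad z\circ(\gamma_0\otimes\id)$ for a unitary multiplier $z$ and some $\gamma_0\in\Aut(A)$. So Theorem \ref{quoted}(2) applies to $S$. If $\theta$ has trivial $KK$-class and $\rot(\theta)=r$, then $\rot(\beta\theta\beta^{-1})=\lambda rt^{-1}$, because $\beta$ scales the trace by $\lambda$. Therefore
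\[
\rot(\theta\beta\theta^{-1}\alpha^{-1})=r-\lambda rt^{-1}+\rot(\beta\alpha^{-1}).
\]
By Proposition \ref{finite}(2), $\lambda$ is not an eigenvalue of $t$ on $K_1(S)\otimes\R$. So we can choose $\theta$ to make this vanish. After conjugating $\beta$ by $\theta$, we have $\Ad z_s\to\beta\alpha^{-1}$ for a norm continuous path of unitary multipliers $z_s$. By Proposition \ref{towers} and Theorem \ref{quoted}(3), both $\alpha$ and $\beta$ satisfy the hypotheses of Lemma \ref{rokhlin}.

It remains to replace $z_s$ by a path $u_s$ in $\UU$ with $u_0=1$. Let $q_j=1\otimes1_j$, with $q_0=0$. We arrange that $u_sq_j=z_sq_j$ for $s\ge j$. Given $u_j$, lift the path of partial isometries $z_sq_j$, $s\in[j,j+1]$, to a path $u_s'$ in $\UU$ starting at $u_j$. The partial isometry $u_{j+1}'^*z_{j+1}(q_{j+1}-q_j)$ lies in the stable algebra $(1-q_j)S(1-q_j)$. It therefore equals $w_1(q_{j+1}-q_j)$ for a path $(w_s)_{s\in[0,1]}$ in $\UU$ with $w_0=1$ and $w_sq_j=q_j$. Put $u_s=u_s'w_{s-j}$, and apply Lemma \ref{EKlemma}.
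\end{proof}

\section{Graphs on the Cantor set}\label{sec4}

A \emph{Perron pair} $(F,T)$ is a free abelian group of finite rank with an endomorphism, such that $\lambda^{-k}T^kf\to\tau(f)v$ for all $f$. Here $\lambda>1$, $v\in F\otimes\R$, $\tau\in F^*\otimes\R$ and $\tau(v)=1$. For $w\in F^*$ we write $wT=w\circ T$ and $|w|=w(v)$, so that $\lambda^{-k}wT^k\to|w|\tau$. We call $f$ \emph{positive} if $\tau(f)>0$, and $w$ positive if $|w|>0$.

A \emph{graph} on a compact totally disconnected metric space assigns to each point a nonempty finite list of children, whose length is locally constant and whose entries vary continuously. As before, $\LL\phi(x)$ is the sum of $\phi$ over the children of $x$.

\begin{thm}\label{cantor}
Let $(F,T)$ be a Perron pair. Let $w_i\in F^*$ and $f_j\in F$ be finitely many positive elements with $w_iT^kf_j\ge0$ for all $i,j$ and $k\ge0$. Then there are a graph on a Cantor set $Z$ and a locally constant map $x\mapsto w_x\in F^*$ such that:
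\begin{enumerate}
\item the $w_x$ are positive, generate $F^*$, include the $w_i$, and satisfy $w_x(f_j)\ge0$;
\item the map $\jmath:F\to C(Z,\Z)$, $\jmath(f)(x)=w_x(f)$, satisfies $\LL\jmath=\jmath T$;
\item for each nonempty clopen set $O$, $\LL^N1_O=\jmath(f)$ for some $N$ and some positive $f$.
\end{enumerate}
\end{thm}

\subsection{Schemes}
We obtain $Z$ as a limit of finite objects in which a vertex may have several possible lists of children, as in the separated graphs of \cite{AG}.

A \emph{scheme} has a finite set $\mathcal A$ of \emph{labels}, with positive weights $w(a)$ that generate $F^*$, and a finite set $\mathcal P$ of \emph{rules}. A rule $r$ consists of a parent label $\pa(r)$ and a list of child labels with sum $\ch(r)\in\N^{\mathcal A}$, such that $w(\ch(r))=w(\pa(r))T$. We extend $w$, $\pa$ and $\ch$ linearly. A scheme is \emph{flexible} if:
\begin{itemize}
\item the directed graph on $\mathcal A$ joining parents to their children is primitive;
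\item every $\xi\in\Z^{\mathcal A}$ of weight zero lies in the submodule of $\Z[z]^{\mathcal A}$ generated by the elements $\pa(r)-z\ch(r)$.
\end{itemize}
Applied to a basis of $\ker w$, the second condition gives an integer $L$ and homomorphisms $\delta_k:\ker w\to\Z^{\mathcal P}$ with
\begin{equation}\label{steer}
\pa\delta_0=\id,\qquad\pa\delta_{k+1}=\ch\delta_k,\qquad\delta_k=0\text{ for }k\ge L.
\end{equation}

\begin{lemma}\label{equil}
For a flexible scheme there are $s\ge0$ and a homomorphism $\Lambda:F^*\to\Z^{\mathcal P}$ such that
\[
\pa\Lambda(yT)=\ch\Lambda(y),\qquad w(\pa\Lambda(y))=yT^s\qquad(y\in F^*),
\]
and such that all entries of $\mu=\lambda^{-s}\Lambda(\tau)$ are positive.
\end{lemma}

\begin{proof}
Averaging the rules at each label gives a primitive matrix with left eigenvector $(|w(a)|)_a$ and eigenvalue $\lambda$. Its right eigenvector gives a strictly positive $\mu_0\in\R^{\mathcal P}$ with $\lambda\pa\mu_0=\ch\mu_0$. Then $w(\pa\mu_0)$ is a $\lambda$-eigenvector of $T$, and we normalize it to be $\tau$.

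Let $n\to\infty$. For $y$ in a basis of $F^*$, round $\lambda^n|y|\mu_0$ to an integer vector and correct its weight using a fixed section of $w\pa$. This gives a homomorphism $\sigma:F^*\to\Z^{\mathcal P}$ with $w(\pa\sigma(y))=yT^n$ and $\sigma(y)=\lambda^n|y|\mu_0+o(\lambda^n)$. The element $\xi(y)=\pa\sigma(yT)-\ch\sigma(y)$ has weight zero and is $o(\lambda^n)$. Put
\[
\Lambda(y)=\sigma(yT^L)-\sum_{k<L}\delta_k\big(\xi(yT^{L-1-k})\big),\qquad s=n+L.
\]
The two identities follow from \eqref{steer}, and $\mu=\mu_0+o(1)$.
\end{proof}

Fix such a $\Lambda$. A \emph{flow} is a sequence $\phi_k\in\N^{\mathcal P}$, $k\ge0$, with $\pa\phi_{k+1}=\ch\phi_k$. Its \emph{source} is $\pa\phi_0$. Flows are exactly the counts, level by level, of the rules used in a forest grown from the source. A flow with source $\xi$ is \emph{balanced} if $\phi_k=\Lambda(w(\xi)T^{k-s})$ for all large $k$. In that case $\phi_k=\lambda^k(|w(\xi)|\mu+o(1))$.

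\begin{lemma}\label{split}
Let $\xi',\xi''\in\N^{\mathcal A}$ be nonzero. A balanced flow $\phi$ with source $\xi'+\xi''$ is a sum of balanced flows with sources $\xi'$ and $\xi''$.
\end{lemma}

\begin{proof}
Define a flow $\phi'\le\phi$ with source $\xi'$ recursively. At level $k$, distribute the nodes with label $a$ among the rules at $a$ in proportion to $\phi_k$, up to rounding. These proportions converge to $\mu(r)/(\pa\mu)(a)$. Hence the bounded sequence $\zeta_k=\lambda^{-k}\pa\phi_k'$ satisfies $\zeta_{k+1}=A\zeta_k+o(1)$. Here $A$ is a primitive matrix with Perron eigenvalue $1$, right eigenvector $\pa\mu$ and left eigenvector $(|w(a)|)_a$. Since $|w(\zeta_k)|=|w(\xi')|$ for all $k$, we get $\zeta_k\to|w(\xi')|\pa\mu$.

Take $k$ large. Then $\eta=\pa\phi_k'-\pa\Lambda(w(\xi')T^{k-s})$ has weight zero and is $o(\lambda^k)$. Redefine
\[
\phi_{k+i}'=\Lambda(w(\xi')T^{k+i-s})+\delta_i(\eta)\qquad(i\ge0).
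\]
This is $\lambda^{k+i}(|w(\xi')|\mu+o(1))$, uniformly in $i$. Since $0<|w(\xi')|<|w(\xi'+\xi'')|$, we still have $0\le\phi'\le\phi$. By \eqref{steer}, $\phi'$ is a balanced flow, and hence so is $\phi-\phi'$.
\end{proof}

A \emph{frame} is a finite set $B$ of at least two positive elements that generates $F^*$ and has $\tau$ in the interior of the cone it spans. Every cone that is a neighbourhood of $\tau$ contains a frame: take the lattice points in a ball of large fixed radius about a very large multiple of $\tau$. A \emph{decomposition} of $y\in F^*$ is an expression $y=\sum n_bb$ with $n_b\in\N$. By rounding as in Lemma \ref{equil}, if $y$ is positive and $n$ is large then $yT^n$ has a decomposition with all $n_b$ large.

\begin{lemma}\label{plans}
Let $B$ be a frame and $s\ge0$. Let $J=\bigsqcup_{b\in B}J_b$ be a finite set with positive weights that generate $F^*$, such that $\sum_{j\in J_b}w(j)=bT^s$. Let $n$ be large.

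Suppose that for each $j\in J$, each $l\in\{n,n+1\}$ and each decomposition $w(j)T^{l-s}=\sum n_bb$, we are given a \emph{plan}. This is a tree with root $j$ and all leaves at level $l$, in which the leaves are marked by $J$ and each element of $J_b$ occurs $n_b$ times. Its nodes carry positive weights, and the weights of the children of a node of weight $y$ sum to $yT$.

Take $J$ and the intermediate nodes of the plans as labels, and the branchings of the plans as rules. Then this scheme is flexible.
\end{lemma}

\begin{proof}
Every element of $J$ leads to every other in $n$ steps and in $n+1$ steps. This gives primitivity.

We compute in the quotient of $\Z[z]^{\mathcal A}$ by the elements $\pa(r)-z\ch(r)$, writing $[b]=\sum_{j\in J_b}[j]$. A plan gives $[j]=z^l\sum n_b[b]$. As $n$ is large, each element in a basis of the integer relations among $B$ is a difference of two decompositions of $w(j)T^{n-s}$. So $b\mapsto z^n[b]$ extends to a homomorphism $\theta$ on $F^*$, and
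\[
[j]=\theta(w(j)T^{n-s})=z\theta(w(j)T^{n+1-s}).
\]
Summing over $J_b$ and multiplying by $z^n$ gives $\theta(y)=z^n\theta(yT^n)=z^{n+1}\theta(yT^{n+1})$ for $y\in B$, hence for all $y$. Thus $\theta(y)=z\theta(yT)$. Working up from the leaves, we obtain $[a]=\theta(w(a)T^{n-s})$ for every label $a$. So elements of weight zero vanish in the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cantor}]
The cone $\{y:yT^kf_j\ge0\text{ for all }j,k\}$ is invariant, and it is a neighbourhood of $\tau$. Choose a frame $B$ in it that contains the $w_i$. Apply Lemma \ref{plans} with $s=0$ and $J_b=\{b\}$, using plans in which every node has one child until the last step. This gives a flexible scheme $\mathcal S_0$ whose weights satisfy (1).

Given a flexible scheme $\mathcal S_i$, choose $\Lambda$ and $s$ by Lemma \ref{equil}. Choose a frame $B$ such that $\Phi^b_k=\Lambda(bT^k)$ is strictly positive for all $b\in B$ and $k\ge0$. Each $\Phi^b$ is a balanced flow whose source has weight $bT^s$. By Lemma \ref{split}, $\Phi^b=\sum_{j\in J_b}\phi^j$, where $\phi^j$ is balanced and its source is a single label. Let $w(j)$ be the weight of this label.

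Take $n$ so large that $\phi^j_k=\Lambda(w(j)T^{k-s})$ for all $j$ and all $k\ge n$. For $l\in\{n,n+1\}$ and a decomposition $w(j)T^{l-s}=\sum n_bb$, we then have
\begin{equation}\label{tail}
\phi^j_{l+k}=\sum_bn_b\Phi^b_k=\sum_bn_b\sum_{j'\in J_b}\phi^{j'}_k\qquad(k\ge0).
\end{equation}
Take a tree of $\mathcal S_i$ realizing $\phi^j_0,\dots,\phi^j_{l-1}$. By \eqref{tail} with $k=0$, we can mark its leaves by $J$, using each $j'\in J_b$ exactly $n_b$ times, so that a leaf marked $j'$ carries the source label of $\phi^{j'}$. These plans define a flexible scheme $\mathcal S_{i+1}$ by Lemma \ref{plans}.

Each label of $\mathcal S_{i+1}$ determines a label of $\mathcal S_i$ with the same weight, and a rule of $\mathcal S_i$. Every rule at the new label projects to this old rule. Each old label is the image of at least two new ones, since $\Phi^b_0>0$. By \eqref{tail} and induction on the level, \emph{every} infinite tree of $\mathcal S_{i+1}$ with root $j$ projects to a tree with flow $\phi^j$. Hence every infinite tree of $\mathcal S_{i+1}$, with any root $a$, projects to a tree whose flow equals $\Lambda(w(a)T^{k-s})$ for all $k\ge N=2n+1$.

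Let $Z$ be the inverse limit of the label sets, which is a Cantor set. A point $x$ determines a compatible sequence of rules, and hence a list of children in $Z$. This defines a graph. With $w_x$ the common weight of the labels of $x$, (1) and (2) hold. If $O$ is the set of points with label $a$ in $\mathcal S_i$, then $\LL^N1_O(x)$ is the $a$-coordinate of $\pa\Lambda(w_xT^{N-s})$. This is linear in $w_x$, so it equals $\jmath(f)(x)$ for some $f\in F$, and $\tau(f)=\lambda^N(\pa\mu)(a)>0$. Every clopen set is a finite disjoint union of such sets, and (3) follows.
\end{proof}

\subsection{Inserting a finite graph}
The next result is an analogue of the submatrix theorem of Boyle and Handelman \cite{BH}. It needs no condition on periodic points.

\begin{thm}\label{insert}
Let $(F,T)$ be a Perron pair, and let $M$ be a nonnegative integer matrix, indexed by a nonempty finite set $I$, with spectral radius less than $\lambda$. For each zero row $i$ of $M$, let a positive $\eta_i\in F^*$ be given.

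Then there is a graph on $\hat Z=Z\sqcup I$, with $Z$ a Cantor set, in which the children of $i\in I$ are $M_{ij}$ copies of each $j\in I$ and one point of $Z$. Each $j\in I$ is a child of some point of $Z$. There is an injective homomorphism $\jmath:F\to C(\hat Z,\Z)$ such that:
\begin{enumerate}
\item $\LL\jmath=\jmath T$, and $\jmath(f)(i)=\eta_i(f)$ for the zero rows $i$;
\item every element of $C(\hat Z,\Z)$ is carried into $\jmath(F)$ by a power of $\LL$;
\item if $\phi\ge0$ is continuous and nonzero, then $\LL^k\phi>0$ everywhere for all large $k$;
\item the function $\chi=\jmath(v)$ is strictly positive.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\varrho\in(1,\lambda)$ larger than the moduli of the eigenvalues of $M$ and of the other eigenvalues of $T$. Put $R(z)=1-zM$. The matrix $R(1/\lambda)^{-1}$ is nonnegative. So we can choose the remaining $\eta_i\in F^*$, and elements $\xi_j\in F$, such that the column $a=R(1/\lambda)(|\eta_i|)_i$ and the row $b=(\tau(\xi_j))_jR(1/\lambda)$ are strictly positive.

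Let $l\to\infty$, and let $n\ge l$ grow so fast that $\lambda^l\varrho^{-n}\to0$. Consider
\[
G^0(z)=R^{-1}+\frac{\lambda^lz^n}{1-\lambda z}R^{-1}abR^{-1}=\sum_kG^0_kz^k.
\]
Its only pole in $|z|\le1/\varrho$ is at $1/\lambda$. Comparing residues shows that $G^0_k-(\eta_iT^{k+l-n}\xi_j)_{ij}$ is $O(\varrho_0^k)$ for some $\varrho_0<\varrho$. Let $G_k$ be a nearest integer matrix to $G^0_k$ for $k<n'$, and let $G_k=(\eta_iT^{k+l-n}\xi_j)_{ij}$ for $k\ge n'$. Then $G_k=M^k$ for $k<n$. If $n'$ is large enough, $G=\sum G_kz^k$ satisfies $G-G^0=O(\varrho^{-n})$ on the circle $|z|=1/\varrho$. On this circle, therefore, $G\to R^{-1}$ and
\begin{equation}\label{return}
R-G^{-1}=\lambda^lz^n\Big(\frac{ab}{1-\lambda z}+o(1)\Big).
\end{equation}

Let $\hat F$ be the direct sum of $F$ and the free abelian group on symbols $e_j^k$, for $j\in I$ and $0\le k<n'$. Extend $T$ to $\hat T$ by $\hat Te_j^k=e_j^{k+1}$, where $e_j^{n'}$ means $T^{n'+l-n}\xi_j$. Extend $\eta_i$ to $\hat F$ by $\eta_i(e_j^k)=(G_k)_{ij}$. Then $\eta_i(\hat T^ke_j^0)=(G_k)_{ij}$ for all $k$. Since $G_0=1$ and $G_1=M$, we have $\hat F=\Z^I\oplus F'$ with $F'=\bigcap\ker\eta_i$, and
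\[
\hat T=\begin{pmatrix}M&w\\f&T'\end{pmatrix}
\]
for some $w_i\in F'^*$ and $f_j\in F'$. Taking Schur complements gives
\[
R-G^{-1}=z^2w(1-zT')^{-1}f,\qquad\det(1-zT')=\det(1-zT)\det G.
\]
By Rouch\'e's theorem, the last polynomial has exactly one zero $1/\lambda'$ in $|z|\le1/\varrho$. It is simple and real, and $\lambda'\to\lambda$. So $(F',T')$ is a Perron pair.

The function $\lambda^{-l}z^{-n}(R-G^{-1})$ equals $\Xi/(1-\lambda'z)$ plus a function holomorphic on the closed disc. By \eqref{return} and contour integration, $\Xi\to ab$ and the holomorphic part tends to zero on the circle. Thus its $k$th coefficient is $\Xi\lambda'^k+o(1)\varrho^k$, uniformly in $k\ge0$. For large $l$ we conclude that $w_iT'^kf_j\ge0$ for all $k$. Also, as $\Xi>0$, the Perron vectors of $T'$ can be signed so that all $w_i$ and $f_j$ are positive.

Apply Theorem \ref{cantor} to $(F',T')$, and write $\LL'$ for the operator of the resulting graph on $Z$. Give $x\in Z$ an additional $w_x(f_j)$ copies of each $j$ as children. Give $i\in I$ as children $M_{ij}$ copies of each $j$ and one point of weight $w_i$. For $y\in\hat F$ with $F'$-component $y'$, put $\jmath(y)(x)=w_x(y')$ and $\jmath(y)(i)=\eta_i(y)$. Then $\jmath$ is injective and $\LL\jmath=\jmath\hat T$, which gives (1).

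The operator induced by $\LL$ on $C(\hat Z,\Z)/\jmath(\hat F)\cong C(Z,\Z)/\jmath(F')$ is the one induced by $\LL'$, so it is locally nilpotent. As $\hat T$ is nilpotent on $\hat F/F$, this gives (2).

For the graph on $Z$, property (3) follows from Theorem \ref{cantor}(3). Every $i\in I$ has a child in $Z$, and it has a parent in $Z$ because $f_i\ne0$. So (3) holds on $\hat Z$. By (2), $\lambda^{-k}\LL^k\phi$ converges to a multiple of $\chi$ for every locally constant $\phi$, and this multiple is nonzero for some $\phi\ge0$. Hence $\chi$ has constant sign. Since $\chi(i)=|\eta_i|>0$ and $\LL\chi=\lambda\chi$, (4) follows from (3).
\end{proof}

\section{The Cuntz-Pimsner model for the stable Ruelle algebra}\label{sec5}

\subsection{The obstruction}
\begin{prop}\label{necessary}
Let $E$ be a regular correspondence over $C(V)$. Let $\tau$ be a densely defined lower semicontinuous trace on $D_E$ with $\tau\circ\beta^d=\lambda\tau$, and put $\Gamma=\tau(K_0(D_E))$. For every $m$, the reduction of $\tau$ extends to a homomorphism $\tau_m:K_0(D_E;\Z/m)\to\Gamma/m\Gamma$ with $\tau_m\beta_*^d=\lambda\tau_m$.
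\end{prop}

\begin{proof}
Evaluation at points defines rank maps
\[
K^0(V)\to C(V,\Z),\qquad K^0(V;\Z/m)\to C(V,\Z/m)=C(V,\Z)/m.
\]
They are compatible with reduction, and the first is surjective. Each fibre $E_x$ is a sum of point evaluations, so both maps intertwine $[E]$ with $\LL$. Put $C=\varinjlim(C(V,\Z),\LL)$. By \eqref{iota} we obtain equivariant maps $\mathrm{rk}:K_0(D_E)\to C$ and $\mathrm{rk}_m:K_0(D_E;\Z/m)\to C/mC$.

On $\K(E^{\otimes k})$ the trace $\tau$ is given by a measure on $V$. Hence $\tau=\bar\tau\circ\mathrm{rk}$ for a homomorphism $\bar\tau:C\to\Gamma$ with $\bar\tau\LL^d=\lambda\bar\tau$. Let $\tau_m$ be $\mathrm{rk}_m$ followed by the reduction of $\bar\tau$.
\end{proof}

\subsection{Construction of the model}\label{construct}
Assume that the trace lifts mod $m=|\tors K_1(S)|$. Let $q:K_0(S)\to Q$ be the map $\tau:K_0(S)\to\Gamma$. If $K_*(S)$ is torsion-free, take instead $Q=K_0(S)$ and $q=\id$. Put
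\[
N_0=\ker q,\qquad N_1=K_1(S),\qquad L_i'=L_i\cap N_i,\qquad F=q(L_0).
\]
Let $T$ be the map induced by $t$ on $F$. By Proposition \ref{finite}, $(F,T)$ is a Perron pair and $Q=\varinjlim(F,T)$. The graph of Section \ref{sec4} will realize $Q$, and a finite complex will realize $N_*$.

Choose finite free presentations of $L_0'$ and $L_1'$. Realize them as the cochain complexes of a based complex $Y_0$ with cells in dimensions $3$ and $4$, and of a based complex $Y_1$ with cells in dimensions $2$ and $3$. Put $Y=Y_0\vee Y_1$, and let $C_0(Y)$ denote the functions vanishing at the base point. Then $K_i(C_0(Y))=L_i'$. Since $Y_0$ and $Y_1$ are cones of maps between wedges of spheres of dimension at least two, there is a based map $h=h_0\vee h_1:Y\to Y$ inducing $t$ on $L_*'$.

\begin{lemma}\label{reduced}
There are $\kappa_Y\in KK(C_0(Y),S)$, inducing the inclusions $L_i'\subseteq K_i(S)$, and an integer $c$ with the following property. For all large $n$ there is a $*$-homomorphism $\psi:C_0(Y)\to M_c(C_0(Y))$, inducing zero on $K$-theory, such that
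\begin{equation}\label{relation}
\alpha\kappa_Y=\kappa_Yh^*+\alpha^{-n}\kappa_Y\psi.
\end{equation}
If $K_*(S)$ is torsion-free, we may take $c=0$.
\end{lemma}

\begin{proof}
Choose $\kappa_Y$ by the UCT. It induces a map from $K_0(C_0(Y_1);\Z/m)=\tors L_1$ to $K_0(S;\Z/m)$. Adding a class in $\Ext(L_1,K_0(S))$ to $\kappa_Y$ changes the composite of this map with $\tau_m$ by the image of that class under
\[
\Ext(L_1,K_0(S))\twoheadrightarrow\Ext(L_1,\Gamma)\cong\Hom(\tors L_1,\Gamma/m\Gamma).
\]
The isomorphism holds because $\Gamma$ is torsion-free and $m$ annihilates $\tors L_1$. So we may assume that the composite is zero.

The class $\zeta=\alpha\kappa_Y-\kappa_Yh^*$ lies in $\Ext(L_*',K_{*+1}(S))$. Since $\tau_m$ is equivariant, the image of $\zeta$ in $\Ext(L_1,\Gamma)$ vanishes. Hence $\zeta$ comes from $\Ext(L_*',N_{*+1})$. Now $N_*=\bigcup t^{-n}L_*'$ and $L_*'$ is finitely generated. So for all large $n$ we have $\alpha^n\zeta=\kappa_Y\psi$ with $\psi\in\Ext(L_*',L_{*+1}')$.

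This last group is finite, and is the sum of the groups $KK(C_0(Y_i),C_0(Y_j))$ with $i\ne j$. It remains to see that it is generated by $*$-homomorphisms into matrix algebras. By the cell structures, it is generated by the following composites: restrict to a bottom sphere of $Y_i$, apply a generator of $KK(C_0(\R^3),C_0(\R^3))$ or $KK(C_0(\R^2),C_0(\R^4))$, and include a top cell of $Y_j$. The first generator is the identity. The second is the suspension of the map $C_0(\R)\to M_2(C_0(\R^3))$ given by the unitary $S^3\cong SU(2)$.
\end{proof}

Choose a basis $\eta_1,\dots,\eta_r$ of $F^*$ consisting of positive elements, and a section $\sigma:F\to L_0$ of $q$. Since $t\sigma-\sigma T$ takes values in $L_0'$, there are $y_i\in L_0'$ with
\begin{equation}\label{section}
t\sigma(f)=\sigma(Tf)+\sum_i\eta_i(f)y_i.
\end{equation}
As $\dim Y\le4$, we can write $y_i=[\mathcal V_i]-2$ for rank two vector bundles $\mathcal V_i$ on $Y$.

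Let $I=\{0,\dots,n\}\sqcup\{u_1,\dots,u_r\}$, and let the nonzero entries of $M$ be among
\[
M_{0,0}=1,\qquad M_{j,j+1}=1\ \ (0\le j<n),\qquad M_{n,0}=c,\qquad M_{0,u_i}=2.
\]
Its spectral radius solves $x^{n+1}=x^n+c$, so it is less than $\lambda$ for large $n$. Fix such an $n$ and the corresponding $\psi$. Apply Theorem \ref{insert}, prescribing $\eta_i$ at $u_i$.

Let $V$ be obtained from $\hat Z$ by replacing each $j\in\{0,\dots,n\}$ with a copy $Y^{(j)}$ of $Y$. Then $\dim V\le4$, and $C(\hat Z)\subseteq C(V)$. We define $E=\bigoplus_eE_e$ as a finite direct sum of correspondences, which we call \emph{types}. They are specified by the following children.
\begin{itemize}
\item A point $x\in Z$ has the same children as in the graph, one type for each. A child $j\in\{0,\dots,n\}$ is replaced by $\pi_j(x)\in Y^{(j)}$, where $\pi_j$ is a continuous surjection from the Cantor set of parents of $j$ in $Z$ onto $Y^{(j)}$.
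\item Each $u_i$, and each point of $Y^{(j)}$, has the child in $Z$ given by the graph.
\item A point $y\in Y^{(j)}$ with $j<n$ has the child $y\in Y^{(j+1)}$.
\item A point $y\in Y^{(0)}$ has the child $h(y)\in Y^{(0)}$. It also has the child $u_i$, with multiplicity space $(\mathcal V_i)_y$.
\item Over $Y^{(n)}$ there is a summand given by the unitization $C(Y^{(0)})\to M_c(C(Y^{(n)}))$ of $\psi$.
\end{itemize}
The operator $\LL$ of $E$ extends that of the graph. Theorem \ref{insert}(3) and the surjectivity of the $\pi_j$ show that
\begin{equation}\label{minimal}
\LL^k\phi>0\text{ for all large }k,\text{ whenever }0\ne\phi\in C(V)_+.
\end{equation}
In particular $E$ is regular.

\begin{lemma}\label{KKlemma}
There is a $KK$-equivalence $\kappa\in KK(D_E,S)$ such that $\kappa\beta-\alpha\kappa$ comes from $\Ext(K_*(D_E)/\tors,K_{*+1}(S))$.
\end{lemma}

\begin{proof}
In $KK$, the algebra $C(V)$ is the direct sum of $C(\hat Z)$ and the algebras $C_0(Y^{(j)})$. We define $\kappa_V\in KK(C(V),S)$ with $\kappa_V[E]=\alpha\kappa_V$.

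On $C_0(Y^{(j)})$ let $\kappa_V=\alpha^{-j}\kappa_Y$. The maps $\pi_j$ are null-homotopic, so they contribute nothing to $[E]$ on these summands. The required identity is therefore immediate for $j\ge1$, and for $j=0$ it is \eqref{relation}.

On $C(\hat Z)$, a $KK$-class is the same as a homomorphism $\kappa':C(\hat Z,\Z)\to K_0(S)$. The required identity reads
\[
t\kappa'(\phi)=\kappa'(\LL\phi)+\sum_i\phi(u_i)y_i.
\]
By \eqref{section}, it holds on $\jmath(F)$ if we set $\kappa'\jmath=\sigma$. The identity then defines $\kappa'$ consistently on the increasing subgroups $\LL^{-k}(\jmath(F))$, and their union is $C(\hat Z,\Z)$.

By \eqref{iota} and the Milnor sequence, there is $\kappa\in KK(D_E,S)$ with $\kappa\iota_k=\alpha^{-k}\kappa_V$ for all $k$. The subgroup $\bigoplus_jK_*(C_0(Y^{(j)}))$ of $K_*(C(V))$ is invariant under $[E]$. Its direct limit is $\varinjlim(L_*',t)$, which $\kappa$ maps isomorphically onto $N_*$. The direct limit of the quotient is $\varinjlim(C(\hat Z,\Z),\LL)=\varinjlim(F,T)$, which $q\kappa$ maps isomorphically onto $Q$. So $\kappa$ is a $KK$-equivalence.

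Finally, $(\kappa\beta-\alpha\kappa)\iota_k=0$ for all $k$. So $\kappa\beta-\alpha\kappa$ is an $\Ext$ class whose pullback along $\iota_0$ is zero. Since $\iota_0$ maps $\tors K_*(C_0(Y^{(0)}))$ isomorphically onto $\tors K_*(D_E)$, this class restricts to zero on the torsion subgroup.
\end{proof}

\begin{lemma}\label{regular}
The algebra $D_E$ belongs to $\CC$, the class $\kappa$ induces an order isomorphism, and $\beta$ has towers.
\end{lemma}

\begin{proof}
By \eqref{minimal}, $D_E$ is simple. It is an inductive limit of homogeneous algebras over a space of dimension at most four, so it has finite nuclear dimension and satisfies the UCT.

Since $\LL\chi=\lambda\chi$, the operators $\lambda^{-k}\LL^k$ are uniformly bounded. We claim that
\begin{equation}\label{converge}
\lambda^{-k}\LL^k\phi\to\nu(\phi)\chi\quad\text{uniformly, for all }\phi\in C(V),
\end{equation}
where $\nu$ is a measure with $\nu\circ\jmath=\tau$. By Theorem \ref{insert}(2) and density, this holds on $C(\hat Z)$. For general $\phi$, expand $\LL^k\phi$ as a sum over paths of length $k$. The paths that avoid $Z$ contribute $O(\|M^k\|)=o(\lambda^k)$. The others, grouped by their last visit to $Z$, contribute iterates of functions in $C(Z)$. The claim follows.

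A trace on $O_E^\T$ is a sequence of measures $\nu_k$ on $V$ with $\nu_k=\nu_{k+1}\circ\LL$. By \eqref{converge}, $\nu_k=\nu_k(\chi)\nu$ and $\nu_k(\chi)=\lambda^{-k}\nu_0(\chi)$. So the trace is unique up to scaling. On $K_0$ it integrates the rank, so it is proportional to $\tau\circ\kappa$. This proves the first two statements.

Let $P_e$ be the projection of $E$ onto $E_e$. It is a bimodule map, so $P_e^{(k)}=1_{E^{\otimes k}}\otimes P_e$ commutes with $\K(E^{\otimes k})$. The sequences $(P_e^{(k+j)})_k$, $j\in\Z$, define commuting projections in $\FF(D_E)$, and $\beta$ shifts $j$ by one. We obtain a unital equivariant $*$-homomorphism into $\FF(D_E)$ from the continuous functions on the full shift on the types. By the Rokhlin lemma and approximation by clopen sets, it suffices to show that the invariant measure induced by $\tau_\omega$ has no atoms.

Let $\LL_e$ be the part of $\LL$ coming from $E_e$. The cylinder $e_1\dots e_l$ has measure at most a constant times $\lambda^{-l}\|\LL_{e_l}\cdots\LL_{e_1}\chi\|$. We have $\LL_e\chi\le\lambda\chi$ everywhere. At points where at least two types occur, we have $\LL_e\chi\le\theta\lambda\chi$ for a fixed $\theta<1$. A point with only one type has a single child, at which $\chi$ is $\lambda$ times larger. Since $\chi$ takes finitely many values, every path meets points with two types at bounded intervals. So the measures of cylinders tend uniformly to zero as $l\to\infty$.
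\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{main}]
The torsion is finite by Proposition \ref{finite}, and (2) clearly implies (1). If (1) holds, then $(S,\alpha)$ and $(D_E,\beta)$ are equivariantly Morita equivalent by Takai duality. So (3) follows from Proposition \ref{necessary}. If (3) holds, then Lemmas \ref{KKlemma} and \ref{regular} and Theorem \ref{crit} show that $(D_E,\beta)$ and $(S,\alpha)$ are cocycle conjugate. This gives (2).

Now let $X$ be irreducible of period $d$. By Smale's decomposition, $S=S_0\oplus\dots\oplus S_{d-1}$, and $(S,\alpha)$ is induced from the system $(S_0,\alpha^d)$ of a mixing component. To see that (1) implies (3), apply Proposition \ref{necessary} to the trace of $S_0$ extended by zero, and restrict $\tau_m$ to $S_0$. Conversely, let $(V,E)$ be a model for $(S_0,\alpha^d)$. Join $d$ copies of $V$ in a cycle, using $E$ once and the identity correspondence $d-1$ times. The system of the resulting correspondence is induced from $(D_E,\beta)$, so it is a model for $(S,\alpha)$.
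\end{proof}

\begin{proof}[Proof of Theorem \ref{conseq}]
By the preceding paragraph, and by taking disjoint unions for powers, we may assume that $X$ is mixing.

(1) If $m=1$, condition (3) of Theorem \ref{main} is empty. In general the Bockstein sequence for $K_0(S;\Z/m)$ splits, so the reduction of $\tau$ has extensions to this group. There are finitely many extensions, and $\tau_m\mapsto\lambda^{-1}\tau_mt$ permutes them. Some power of this permutation has a fixed point.

(2) In this case $c=0$ and $L_0'=0$ in Subsection \ref{construct}, so the bundles $\mathcal V_i$ can be taken trivial. Then $E$ is the correspondence of a compact topological graph in which every vertex has a parent and a child. The shift $g$ on its infinite path space is a surjective local homeomorphism. By \cite{Kat}, $O_E$ is equivariantly isomorphic to the Deaconu-Renault algebra of $g$, which is $O_{E_g}$.

(3) This is Pimsner's exact sequence \cite{Pim}. The construction in \cite[Section 4]{DGMW} applies to every surjective local homeomorphism of a compact space.
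\end{proof}

\section{Examples}\label{sec6}

\subsection{Toral automorphisms}
For a hyperbolic automorphism of $\T^d$, the stable algebra is Morita equivalent to the crossed product of $C(\T^d)$ by the stable subspace. Its $K$-theory is torsion-free by the Connes-Thom isomorphism. So the stable Ruelle algebra, with its circle action, is a stabilized Deaconu-Renault algebra, although the stable sets are connected.

\subsection{A Wieler solenoid without a commutative model}
Let $G$ be the wedge of two oriented circles $b$ and $c$ of length one. Let $g:G\to G$ map them at speed three onto the loops $bcb^{-1}$ and $cbc^{-1}$. Write $b_+,c_+$ for the initial germs at the vertex and $b_-,c_-$ for the terminal germs. A \emph{turn} is one of the four pairs $(b_\pm,c_\pm)$, and an arc is \emph{legal} if it crosses the vertex only along turns.

The loops $g(b)$ and $g(c)$ are legal, and $g$ sends $b_\pm$ to $b_+$ and $c_\pm$ to $c_+$. So $g$ stretches short legal arcs by a factor of three onto legal arcs. It maps a small ball onto the image of any legal arc with the same centre and radius. This gives Wieler's axioms with $K=1$ and $\gamma=1/3$. Each edge covers $G$, so the solenoid is mixing.

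\begin{proof}[Proof of Theorem \ref{exthm}]
By \cite[Theorem 3.17]{DY}, $S$ is the closure of $\bigcup_k\alpha^{-k}(A_0)$. Here $A_0\supseteq\alpha(A_0)$ is the algebra of the relation on $X^u(P)$ of having the same image germ in $G$. All four turns occur as germs. So $A_0$ has an ideal Morita equivalent to $C_0(\R)^2$, corresponding to the open edges, with quotient Morita equivalent to $\C^4$, corresponding to the turns.

Let $\Lambda$ be $\Z$ or $\Z/2$. The boundary map $\Lambda^4\to\Lambda^2$ sends the turn $(b_\epsilon,c_\delta)$ to $(\epsilon,\delta)$, where the signs are read as $\pm1$. Thus $K_1(A_0)=\Z/2$, and $K_0(A_0;\Lambda)$ consists of the weights $(w_{\epsilon\delta})\in\Lambda^4$ with
\[
w_b:=w_{++}+w_{+-}=w_{-+}+w_{--},\qquad w_c:=w_{++}+w_{-+}=w_{+-}+w_{--}.
\]
Here $w_b$ and $w_c$ are the ranks at interior points of the edges. The pairs that occur are those with $2w_b=2w_c$.

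Composing an irreducible representation of $A_0$ with $\alpha$ gives the sum of the representations at the preimage germs. Reading these off from $bcb^{-1}$ and $cbc^{-1}$, we find that $t$ sends $(w_{\epsilon\delta})$ to
\[
w_{++}'=2w_b,\qquad w_{-+}'=w_b,\qquad w_{+-}'=w_c,\qquad w_{--}'=w_b+w_c.
\]
So $t$ factors through $(w_b,w_c)$, and acts on these pairs by $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

It follows that $K_0(S)=\Z[1/3]\,x_0$, where $x_0$ has edge weights $(1,1)$ and $tx_0=3x_0$. Likewise $K_0(S;\Z/2)=(\Z/2)^2$, with $t$ interchanging the coordinates and $\bar x_0=(1,1)$. Reduction mod $2$ is not surjective, so $K_1(S)\ne0$, and hence $K_1(S)=\Z/2$. Thus $m=2$, and $\Gamma/2\Gamma=\Z/2$ with $\lambda=3$ acting trivially.

The trace of $\varphi^n$ therefore lifts mod $2$ exactly when some $t^n$-invariant functional on $(\Z/2)^2$ is nonzero on $(1,1)$. For odd $n$ the only nonzero invariant functional is $w_b+w_c$, which vanishes on $(1,1)$. For even $n$ the functional $w_b$ works. The result now follows from Theorem \ref{main}.
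\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} P. Ara and K. R. Goodearl, \emph{Leavitt path algebras of separated graphs}, J. Reine Angew. Math. 669 (2012).
\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.
\bibitem{BH} M. Boyle and D. Handelman, \emph{The spectra of nonnegative matrices via symbolic dynamics}, Ann. of Math. 133 (1991).
\bibitem{DEGY} R. J. Deeley, M. Ery\"uzl\"u, M. Goffeng and A. Yashinski, \emph{Wieler solenoids: non-Hausdorff expansiveness, Cuntz-Pimsner models, and functorial properties}, arXiv:2310.00415.
\bibitem{DGMW} R. J. Deeley, M. Goffeng, B. Mesland and M. F. Whittaker, \emph{Wieler solenoids, Cuntz-Pimsner algebras and $K$-theory}, arXiv:1606.05449v1.
\bibitem{DGY} R. J. Deeley, M. Goffeng and A. Yashinski, \emph{Smale space $C^*$-algebras have nonzero projections}, Proc. Amer. Math. Soc. 148 (2020).
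\bibitem{DPS} R. J. Deeley, I. F. Putnam and K. R. Strung, \emph{Orbit-breaking in Deaconu-Renault groupoids and models for UCT Kirchberg algebras}, arXiv:2609.31883.
\bibitem{DY} R. J. Deeley and A. Yashinski, \emph{The stable algebra of a Wieler solenoid: inductive limits and $K$-theory}, Ergodic Theory Dynam. Systems 40 (2020).
\bibitem{EG} G. A. Elliott and G. Gong, \emph{On the classification of $C^*$-algebras of real rank zero, II}, Ann. of Math. 144 (1996).
\bibitem{EK} D. E. Evans and A. Kishimoto, \emph{Trace scaling automorphisms of certain stable AF algebras}, Hokkaido Math. J. 26 (1997).
\bibitem{KPW} J. Kaminker, I. F. Putnam and M. F. Whittaker, \emph{$K$-theoretic duality for hyperbolic dynamical systems}, J. Reine Angew. Math. 730 (2017).
\bibitem{Kat} T. Katsura, \emph{Cuntz-Krieger algebras and $C^*$-algebras of topological graphs}, Acta Appl. Math. 108 (2009).
\bibitem{KP} D. B. Killough and I. F. Putnam, \emph{Ring and module structures on dimension groups associated with a shift of finite type}, arXiv:1104.1154.
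\bibitem{Kir} E. Kirchberg, \emph{Central sequences in $C^*$-algebras and strongly purely infinite algebras}, Operator Algebras: The Abel Symposium 2004, Springer, 2006.
\bibitem{Kis} A. Kishimoto, \emph{The Rohlin property for automorphisms of UHF algebras}, J. Reine Angew. Math. 465 (1995).
\bibitem{Lin93} H. Lin, \emph{Exponential rank of $C^*$-algebras with real rank zero and the Brown-Pedersen conjectures}, J. Funct. Anal. 114 (1993).
\bibitem{Lin09} H. Lin, \emph{Asymptotically unitary equivalence and asymptotically inner automorphisms}, Amer. J. Math. 131 (2009).
\bibitem{LN} H. Lin and Z. Niu, \emph{Lifting $KK$-elements, asymptotic unitary equivalence and classification of simple $C^*$-algebras}, Adv. Math. 219 (2008).
\bibitem{Mat} H. Matui, \emph{$\Z$-actions on AH algebras and $\Z^2$-actions on AF algebras}, Comm. Math. Phys. 297 (2010); arXiv:0907.2474.
\bibitem{Pim} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. 12 (1997).
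\bibitem{PY} V. Proietti and M. Yamashita, \emph{Homology and $K$-theory of dynamical systems III. Beyond stably disconnected Smale spaces}, arXiv:2207.03118.
\bibitem{Put} I. F. Putnam, \emph{Binary factors of shifts of finite type}, arXiv:2208.14427.
\bibitem{Ror} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004).
\bibitem{TWW} A. Tikuisis, S. White and W. Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. 185 (2017).
\bibitem{Wie} S. Wieler, \emph{Smale spaces via inverse limits}, Ergodic Theory Dynam. Systems 34 (2014).
\bibitem{Win} W. Winter, \emph{Nuclear dimension and $\mathcal Z$-stability of pure $C^*$-algebras}, Invent. Math. 187 (2012).
\end{thebibliography}
\end{document}
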